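\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\MeV}{\,\text{MeV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}[1]{\big\langle #1\big\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{\boldmath Low-energy theorems for the Primakoff reaction $\gamma K\to K\pi$\\ at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate $\gamma^{(*)}K\to K\pi$ in all charge channels at $\Order(p^6)$ in three-flavor chiral perturbation theory and match the result to the dispersive representation of Dax, Stamen, and Kubis.
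For real photons only three combinations of low-energy constants appear.
Eliminating them yields a low-energy theorem that fixes one of the two amplitude normalizations from the anomalous $K_{\ell4}$ form factor.
With NA48/2 data we find $7.6(1.7)\GeV^{-3}$, where leading-order matching gives $13(7)\GeV^{-3}$.
Combined with the radiative $K^*(892)$ widths, this disfavors the once-subtracted dispersive representation by about three standard deviations.
The other normalization measures the quark-mass correction to the $\gamma\pi\to\pi\pi$ anomaly, magnified by $1+M_K^2/M_\pi^2$.
\end{abstract}

\section{Introduction}

At leading order in the chiral expansion, the coupling of a photon to three Goldstone bosons is dictated by the Wess--Zumino--Witten (WZW) action~\cite{WZ,Witten}.
For $\gamma\pi\to\pi\pi$ the amplitude is~\cite{Adler,Terentev,Aviv}
\begin{equation}
F_{3\pi}=\frac{e}{4\pi^2F_\pi^3}=9.8\GeV^{-3}\,,
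\end{equation}
and the one-loop corrections~\cite{BBC1} amount to a few percent.
The same constant governs $\gamma K\to K\pi^0$, while the two channels with a charged pion vanish at this order.
These reactions are accessible with kaon beams at OKA and AMBER~\cite{OKA,AMBER,Vysotsky}.
Their corrections scale with $M_K^2$, so a measurement cannot be interpreted without them.

Dax, Stamen, and Kubis~\cite{DSK} have solved Khuri--Treiman equations for all four charge channels, extending the treatment of $\gamma\pi\to\pi\pi$ in Ref.~\cite{HKS}.
They fix the subtraction constants from the radiative $K^*(892)$ couplings and from the leading-order anomaly, imposed at $s=t=u=0$ with an assumed uncertainty of $25\%$.
In their minimal subtraction scheme, the $K^*$ couplings imply amplitudes that overshoot the anomaly by $40\%$ to $50\%$.
Whether quark masses can explain this was left open, and they name the complete $\Order(p^6)$ calculation as the missing ingredient.
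Their amplitudes have since been used for kaon Compton scattering~\cite{Compton}, and the isospin-$1/2$ amplitude has been computed in lattice QCD at $M_\pi=284\MeV$~\cite{Lattice}.
To our knowledge the chiral input has not been improved: one-loop results exist only for $\gamma K^\pm\to K^\pm\pi^0$, in two theses~\cite{Ebertshaeuser,Hacker}.

In this article we give the $\Order(p^6)$ amplitudes for all channels and arbitrary photon virtuality.
We then show that their low-energy constants need not be modeled.
For real photons, all of them can be traded for observables in $K_{\ell4}$ decays, $\eta\to\pi^+\pi^-\gamma$, and $\gamma\pi\to\pi\pi$.
Our main result is the low-energy theorem~\eqref{eq:LET}, which in the form~\eqref{eq:Xs} constrains the subtraction constants directly.

The tools are known.
We use the background-field method of Ref.~\cite{GL}, as applied to the WZW action in Refs.~\cite{DW,BBC2}, and the $\Order(p^6)$ Lagrangian of Ref.~\cite{BGT}; see also Ref.~\cite{EFS}.
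The one-loop amplitudes of the three auxiliary processes are due to Refs.~\cite{BBC1,ABBC}. We rederive them only to have a common set of constants and a check on the calculation.
The on-shell matching follows Ref.~\cite{HKS}, and relations free of $\Order(p^6)$ constants have been studied in the even-intrinsic-parity sector in Ref.~\cite{BJ}.

The article is organized as follows.
Section~\ref{sec:decomp} fixes the notation and identifies the quantities to be matched.
The loop calculation is carried out for general flavors in Sec.~\ref{sec:loop}.
Amplitudes and low-energy theorems follow in Sec.~\ref{sec:LET}, the matching in Sec.~\ref{sec:matching}, and numbers in Sec.~\ref{sec:results}.
We summarize in Sec.~\ref{sec:summary}.
Three appendices contain the algebra.

\section{Decomposition of the amplitude}\label{sec:decomp}

\subsection{Kinematics and isospin}

We adopt the conventions of Ref.~\cite{DSK} and work in the isospin limit.
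The matrix element for $\gamma^{(*)}(q)K(k_1)\to K(k_2)\pi(k_0)$ is
$i\epsilon_{\mu\nu\alpha\beta}\varepsilon^\mu k_1^\nu k_2^\alpha k_0^\beta\,\F(s,t,u)$,
with $s=(q+k_1)^2$, $t=(q-k_0)^2$, and $u=(q-k_2)^2$. We abbreviate
\begin{equation}
\Sigma=2M_K^2+M_\pi^2\,,\qquad \Sigma'=M_K^2+2M_\pi^2\,,
\end{equation}
so that $s+t+u=\Sigma+q^2$.
Labeled by the charges of the final antikaon and pion, the four amplitudes are
\begin{align}
\F^{-0}&=A^{(+)}-A^{(0)}\,, & \F^{0-}&=-\sqrt2\big(A^{(-)}-A^{(0)}\big)\,,\notag\\
\F^{00}&=A^{(+)}+A^{(0)}\,, & \F^{-+}&=\sqrt2\big(A^{(-)}+A^{(0)}\big)\,.
\label{eq:isospin}
\end{align}
Here $A^{(0)}$ belongs to the isoscalar photon and $A^{(\pm)}$ to the isovector photon.
The combination $A^{(+)}-A^{(-)}$ has $s$-channel isospin $3/2$.
A special role will be played by
\begin{equation}
A^{(s)}\equiv A^{(+)}+3A^{(0)}=2\F^{00}-\F^{-0}\,.
\end{equation}

\subsection{Reconstruction theorems and on-shell constants}

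For $q^2=0$, and without the small $a_2(1320)$ exchange, the representation of Ref.~\cite{DSK} reads
\begin{align}
A^{(+)}&=\F^{(1/2)}(s)+\F^{(1/2)}(u)+\G^{(+)}(t)\,,\qquad
A^{(-)}=\F^{(1/2)}(s)-\F^{(1/2)}(u)\,,\notag\\
A^{(0)}&=\F^{(0)}(s)+\F^{(0)}(u)+\G^{(0)}(t)\,,\notag\\
\F^{(i)}(s)&=\Omega(s)\bigg\{a^{(i)}+b^{(i)}s+\frac{s^2}{\pi}\int_{s_\text{th}}^\infty\frac{\dd s'}{s'^2}\,
\frac{\widehat\F^{(i)}(s')\sin\delta_1^{1/2}(s')}{|\Omega(s')|\,(s'-s)}\bigg\}\,.
\label{eq:KT}
\end{align}
The Omn\`es function $\Omega$ is built from the $K\pi$ $P$-wave phase $\delta_1^{1/2}$, and $\widehat\F^{(i)}$ is the $P$-wave projection of the crossed channels.
The functions $\G^{(+)}$ and $\G^{(0)}$ are fixed by $\omega,\phi$ exchange and by $\pi\pi$ intermediate states, respectively.
The minimal, once-subtracted scheme is the special case in which $b^{(i)}$ cancels the linear growth of the curly bracket.

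The point $s=t=u=0$ lies off the plane $s+t+u=\Sigma$, so the chiral amplitude has no unambiguous value there.
We therefore match on shell.
For each single-variable function define $\bar f(x)=f(x)-f(0)-x\dot f(0)$, where the dot denotes the derivative. Then
\begin{align}
A^{(+)}&=X_++Y_+\,t+\bar\F^{(1/2)}(s)+\bar\F^{(1/2)}(u)+\bar\G^{(+)}(t)\,,\notag\\
A^{(-)}&=Y_-\,(s-u)+\bar\F^{(1/2)}(s)-\bar\F^{(1/2)}(u)\,,\notag\\
A^{(0)}&=X_0+Y_0\,t+\bar\F^{(0)}(s)+\bar\F^{(0)}(u)+\bar\G^{(0)}(t)\,,
\end{align}
with
\begin{align}
X_+&=2\F^{(1/2)}(0)+\G^{(+)}(0)+\Sigma\,\dot\F^{(1/2)}(0)\,, &
Y_+&=\dot\G^{(+)}(0)-\dot\F^{(1/2)}(0)\,,\notag\\
X_0&=2\F^{(0)}(0)+\G^{(0)}(0)+\Sigma\,\dot\F^{(0)}(0)\,, &
Y_0&=\dot\G^{(0)}(0)-\dot\F^{(0)}(0)\,,\notag\\
X_s&\equiv X_++3X_0\,, & Y_-&=\dot\F^{(1/2)}(0)\,.
\label{eq:XY}
\end{align}
Each $\bar f$ is a twice-subtracted dispersion integral over a physical discontinuity.
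The normalizations $X$ and slopes $Y$ are thus independent of how polynomials are shared among the single-variable functions.
At leading order, $X_+=X_s=F_{3\pi}$ and the others vanish.

\section{One-loop calculation}\label{sec:loop}

We treat one vector current with a traceless flavor matrix $Q$ and three pions or kaons with flavor matrices $\Phi_1,\Phi_2,\Phi_3$.
The mesons have masses $M_n$, decay constants $F_n$, and incoming momenta $p_n$, and $s_{mn}=(p_m+p_n)^2$.
With $\langle\ldots\rangle$ the flavor trace, define
\begin{align}
C(Q;B_1,B_2,B_3)&=\sum_{\sigma\in S_3}\sgn\sigma\,\tr{QB_{\sigma1}B_{\sigma2}B_{\sigma3}}\,,\notag\\
D(B_0,B_1,\ldots,B_4)&=\sum_{\sigma\in S_4}\sgn\sigma\,\tr{B_0B_{\sigma1}\cdots B_{\sigma4}}\,.
\end{align}
By cyclicity of the trace, $D$ is antisymmetric in all five arguments.

\subsection{Fluctuations of the anomalous action}

We use differential forms.
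The background field is $U=e^{2\varphi}$ with anti-Hermitian $\varphi=\sum_n\varphi_n\Phi_n$, and the vector source is $V=-iv_\mu\dd x^\mu=\nu\,Q$ with a one-form $\nu$.
Define $\Gamma$, $\Delta$, and the curvatures $R_\pm$ by
\begin{equation}
e^{\mp\varphi}(\dd+V)e^{\pm\varphi}=\Gamma\pm\Delta\,,\qquad
e^{\mp\varphi}(\dd V+V^2)e^{\pm\varphi}=R_+\pm R_-\,,
\end{equation}
and let $\nabla$ be the covariant derivative with connection $\Gamma$. To the order needed,
\begin{equation}
\Gamma=V-\tfrac12[\varphi,\dd\varphi]\,,\qquad \Delta=\dd\varphi\,,\qquad R_+=\dd V\,,\qquad R_-=[\dd V,\varphi]\,.
\label{eq:expand}
\end{equation}
A fluctuation $U\to e^\varphi e^{2\xi}e^\varphi$ induces
\begin{equation}
\delta\Gamma=[\Delta,\xi]\,,\qquad \delta\Delta=\nabla\xi\,,\qquad \delta R_\pm=[R_\mp,\xi]\,.
\label{eq:var}
\end{equation}
The first variation of the WZW action is Bardeen's anomaly~\cite{Bardeen} (see Appendix~\ref{app:var}),
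\begin{equation}
\delta S=2k\int\tr{\xi\,\mathcal B}\,,\qquad
\mathcal B=3R_+^2+R_-^2-4\{R_+,\Delta^2\}-4\Delta R_+\Delta+8\Delta^4\,,
\label{eq:first}
\end{equation}
with $k=-i/(8\pi^2)$ for three colors.
Integrating along the ray from $0$ to $\varphi$ gives the tree-level vertex
\begin{equation}
S_\text{tree}=-8k\int\tr{V\dd\varphi^3}=-8k\,C(Q;\Phi_1,\Phi_2,\Phi_3)\int\nu\,\dd\varphi_1\dd\varphi_2\dd\varphi_3\,.
\label{eq:tree}
\end{equation}
Below, each contribution is quoted as the term it adds to $C(Q;\Phi_1,\Phi_2,\Phi_3)$ in Eq.~\eqref{eq:tree}.

The term quadratic in $\xi$ is $k\int\langle\xi\,\delta\mathcal B\rangle$.
Inserting Eq.~\eqref{eq:var} and using cyclicity, we find
\begin{align}
S^{(2)}=k\int\Big\langle &[\xi,\nabla\xi]\big(8\Delta^3-4\{R_+,\Delta\}\big)
+\big(\xi\Delta\nabla\xi+\nabla\xi\,\Delta\xi\big)\big(8\Delta^2-4R_+\big)\notag\\
&+2\xi^2\big[R_+-2\Delta^2,R_-\big]+4\xi\Delta\xi\{\Delta,R_-\}\Big\rangle\,,
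\label{eq:second}
\end{align}
cf.\ Refs.~\cite{DW,BBC2,BGT}.
The anomalous one-loop functional is the expectation value of $S^{(2)}$ with respect to the $\Order(p^2)$ fluctuation Lagrangian~\cite{GL},
\begin{equation}
\tfrac12(\nabla_\mu\xi)^m(\nabla^\mu\xi)^m-\tfrac12\xi^m\big(M_m^2\delta_{mn}+\sigma_{mn}\big)\xi^n\,.
\label{eq:L2}
\end{equation}
Here $\xi=i\xi^mT_m/(\sqrt2F)$, $T_m=\lambda_m/\sqrt2$, $F$ is the decay constant in the chiral limit, and $\sigma_{mn}=\Order(\varphi^2)$ is a Lorentz scalar.

The even-parity $\Order(p^4)$ functional enters only through the external legs.
Its kinetic term and its coupling to the axial current come from the same terms quadratic in $\Delta$.
Wave-function renormalization therefore replaces $1/F^3$ by $1/(F_1F_2F_3)$.

\subsection{Loop contributions}

In dimensional regularization the tadpole integral is
$I(M^2)=M^2\big[2\lambda+\log(M^2/\mu^2)/(16\pi^2)\big]$,
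where $\lambda$ contains the pole at $d=4$~\cite{GL}. We write $I_a=I(M_a^2)$.

The first line of Eq.~\eqref{eq:second} is antisymmetric in $\xi$ and $\nabla\xi$. At lowest order in the fields it equals
\begin{equation}
-4k\sum_n\int C(Q;\Phi_n,\xi,\nabla\xi)\,\dd\varphi_n\,\dd\nu
+8k\int D(\xi,\nabla\xi,\Phi_1,\Phi_2,\Phi_3)\,\dd\varphi_1\dd\varphi_2\dd\varphi_3\,.
\label{eq:vertices}
\end{equation}
Higher orders are not needed, because the expectation value of $\xi\otimes\nabla\xi$ starts at order $V$ or $\varphi^2$.
In Eq.~\eqref{eq:vertices} this one-form multiplies closed three-forms, so any part proportional to its momentum $p_\mu$ drops out.
This removes the insertion of $\sigma_{mn}$ and leaves only the $g_{\mu\nu}$ part of the bubble with a $\Gamma$ insertion.
With $\Gamma^{mn}=\langle T_m[\Gamma,T_n]\rangle$, the antisymmetric part is
\begin{gather}
\xi^m(\nabla\xi)^n\;\to\;\Gamma^{mn}\bigg[\int_0^1\dd x\,I(\mathcal D)-\frac{I_m+I_n}{2}\bigg]
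=2\Gamma^{mn}\Big[F^2w_{mn}(p^2)-\frac{\lambda p^2}{6}\Big]\,,\label{eq:contraction}\\
\mathcal D=xM_m^2+(1-x)M_n^2-x(1-x)p^2-i0\,.\notag
\end{gather}
The integral is the bubble, and the other term comes from the connection inside $\nabla\xi$. The finite loop function is
\begin{equation}
w_{ab}(p^2)=\frac1{32\pi^2F^2}\bigg[\int_0^1\dd x\,\mathcal D\log\frac{\mathcal D}{\mu^2}
-\frac{M_a^2}2\log\frac{M_a^2}{\mu^2}-\frac{M_b^2}2\log\frac{M_b^2}{\mu^2}\bigg]\,.
\label{eq:w}
\end{equation}
To organize the flavor sum, decompose
\begin{equation}
\frac12\sum_n[B,T_n]\wedge T_n=\sum_{ab}\omega_{ab}(B)\,,\qquad ab\in\{\pi\pi,\,KK,\,\pi K,\,\eta K\}\,,
\end{equation}
according to the multiplets of the two factors.
A term $B_1\wedge B_2$ fills two slots of $C$ or $D$ with $B_1,B_2$.
The finite part of Eq.~\eqref{eq:contraction} then reads $\xi\otimes\nabla\xi\to-2\sum_{ab}w_{ab}\,\omega_{ab}(\Gamma)$.
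In the first vertex of Eq.~\eqref{eq:vertices} with $n=1$ we need $\Gamma=-[\Phi_2,\Phi_3]\varphi_2\dd\varphi_3$, up to an exact form. In the second we need $\Gamma=\nu Q$. This gives
\begin{equation}
\mathcal W=\sum_{ab}\bigg\{\sum_\text{cyclic}w_{ab}(s_{23})\,C\big(Q;\Phi_1,\omega_{ab}([\Phi_2,\Phi_3])\big)
+2w_{ab}(q^2)\,D\big(\omega_{ab}(Q),\Phi_1,\Phi_2,\Phi_3\big)\bigg\}\,.
\label{eq:W}
\end{equation}

The second line of Eq.~\eqref{eq:second} contributes only the tadpole
\begin{equation}
\frac{2k}{F^2}\int\tr{\mathcal K\,[\dd\varphi^2,R_-]-\Theta(\dd\varphi)\{\dd\varphi,R_-\}}\,,\qquad
\Theta(B)=\sum_mI_mT_mBT_m\,,\quad \mathcal K=\Theta(1)\,.
\end{equation}
The matrix $\mathcal K$ is diagonal, with light entries $\frac32I_\pi+I_K+\frac16I_\eta$ and strange entry $2I_K+\frac23I_\eta$.
Pion and kaon matrices are eigenvectors of $\Theta$, with eigenvalues $\theta_\pi=\frac16I_\eta-\frac12I_\pi$ and $\theta_K=-\frac13I_\eta$.
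Let $i,j,l,r$ be the quark flavors in the ordered trace $Q_{ri}(\Phi_1)_{ij}(\Phi_2)_{jl}(\Phi_3)_{lr}$.
Expanding the commutators, this trace is multiplied by
\begin{equation}
-\frac{\mathcal K_j+\mathcal K_l-\mathcal K_i-\mathcal K_r+\theta_1+\theta_3-2\theta_2}{4F^2}
=\frac{I_K+I_\eta-2I_\pi}{4F^2}\;\frac{M_1^2+M_3^2-2M_2^2}{M_K^2-M_\pi^2}\,.
\label{eq:tadpole}
\end{equation}
The equality holds for every ordering of pions and kaons, because in that case both sides are linear in the number of strange flavors among $i,j,l,r$, with the same weights.

\subsection{Counterterms and renormalization}

Six of the $23$ operators of Ref.~\cite{BGT} contribute.
As shown in Appendix~\ref{app:ct}, they multiply the ordered trace $\langle Q\Phi_1\Phi_2\Phi_3\rangle$ by
\begin{equation}
c_1(s_{12}+s_{23})+c_2\,q^2+c_3\big(M_1^2+M_2^2+M_3^2\big)+c_4\big(M_1^2+M_3^2-2M_2^2\big)\,,
\label{eq:ct}
\end{equation}
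where
\begin{align}
c_1&=16\pi^2\big(C^W_{13}-4C^W_{14}+2C^W_{15}\big)\,,\qquad
c_2=32\pi^2\big(2C^W_{14}-C^W_{13}\big)\,,\notag\\
c_3&=\tfrac{32}3\pi^2\big(4C^W_4+2C^W_5-C^W_{13}+2C^W_{14}-4C^W_{15}\big)\,,\notag\\
c_4&=\tfrac{16}3\pi^2\big(12C^W_2+4C^W_4-4C^W_5-C^W_{13}-4C^W_{14}+2C^W_{15}\big)\,.
\label{eq:ci}
\end{align}
According to Table~2 of Ref.~\cite{BGT}, $C_i^W=C_i^{Wr}+\eta_i\lambda$, with
$384\pi^2F^2\eta_i=-7,-6,12,-30,-9,3$ for $i=2,4,5,13,14,15$. Hence
\begin{equation}
(c_1,c_2,c_3,c_4)=(c_1^r,c_2^r,c_3,c_4^r)+\frac\lambda{F^2}\Big(\frac12,\,1,\,0,\,-\frac76\Big)\,.
\label{eq:ren}
\end{equation}

We compare this with the loops. The divergence in Eq.~\eqref{eq:contraction} does not depend on the masses, and completeness of the $T_n$ gives
\begin{align}
\sum_{ab}C\big(Q;\Phi_1,\omega_{ab}(B)\big)&=3\tr{Q\{\Phi_1,B\}}\,,\notag\\
\sum_{ab}D\big(\omega_{ab}(Q),\Phi_1,\Phi_2,\Phi_3\big)&=3\,C(Q;\Phi_1,\Phi_2,\Phi_3)\,.
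\end{align}
The bubbles thus multiply the ordered trace by $-\lambda[\frac12(s_{12}+s_{23})+q^2]/F^2$.
With the Gell-Mann--Okubo relation, the tadpole~\eqref{eq:tadpole} adds $\frac76\lambda(M_1^2+M_3^2-2M_2^2)/F^2$.
All four structures cancel against Eq.~\eqref{eq:ren}, which checks both the loops and Eq.~\eqref{eq:ci}.

For $\langle\Phi_n^\dagger\Phi_n\rangle=1$, the scalar amplitude up to $\Order(p^6)$ is therefore
\begin{equation}
\F=\frac{\sqrt2\,e}{4\pi^2F_1F_2F_3}\bigg\{\sum_{\sigma\in S_3}\sgn\sigma\,
\tr{Q\Phi_{\sigma1}\Phi_{\sigma2}\Phi_{\sigma3}}\big[1+P_{\sigma1\,\sigma2\,\sigma3}\big]+\mathcal W\bigg\}\,,
\label{eq:master}
\end{equation}
with
\begin{align}
P_{123}&=c_1^r(s_{12}+s_{23})+c_2^rq^2+c_3\big(M_1^2+M_2^2+M_3^2\big)+\zeta\,\frac{M_1^2+M_3^2-2M_2^2}{M_K^2-M_\pi^2}\,,\notag\\
\zeta&=c_4^r\big(M_K^2-M_\pi^2\big)+\tfrac12\big(\mu_K+\mu_\eta-2\mu_\pi\big)\,,\qquad
\mu_a=\frac{M_a^2}{32\pi^2F^2}\log\frac{M_a^2}{\mu^2}\,.
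\end{align}
Both $c_3$ and $\zeta$ are independent of the scale $\mu$.

\section{Amplitudes and low-energy theorems}\label{sec:LET}

\subsection{\boldmath The reaction $\gamma^{(*)}K\to K\pi$}

Evaluating the flavor traces (Appendix~\ref{app:flavor}) gives
\begin{align}
A^{(\pm)}&=\frac N2\big[B(s,t)\pm B(u,t)\big]\,,\qquad N=\frac{e}{4\pi^2F_\pi F_K^2}\,,\notag\\
B(s,t)&=1+c_3\Sigma-\zeta+c_1^r(s+t)+c_2^rq^2
+w_{\pi K}(s)+2w_{\eta K}(s)+3w_{KK}(t)+6w_{\pi\pi}(q^2)\,,\notag\\
A^{(0)}&=N\Big[\zeta+\frac{c_1^r}6(s+u-2t)+\frac12w_{\eta K}(s)+\frac12w_{\eta K}(u)-w_{\pi\pi}(t)\Big]\,.
\label{eq:amplitudes}
\end{align}
With Eq.~\eqref{eq:isospin}, this is the complete next-to-leading-order result for the four charge channels.
It holds for general $q^2$ and quark masses, so it also applies to lattice calculations such as Ref.~\cite{Lattice}.
We have not compared it term by term with Refs.~\cite{Ebertshaeuser,Hacker}.

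Unitarity provides a second check.
Above threshold, $\Im w_{ab}(s)=p^3/(24\pi F^2\sqrt s)$, where $p$ is the center-of-mass momentum.
The lowest-order $K\pi$ phases are $\delta_1^{1/2}=p^3/(16\pi F^2\sqrt s)$ and $\delta_1^{3/2}=0$.
The tree-level $P$-wave associated with $\F^{(1/2)}$ is $N/3$, so Watson's theorem requires $\Im\F^{(1/2)}=\frac12N\Im w_{\pi K}$.
It also forbids an $s$-channel cut in $A^{(+)}-A^{(-)}$ and a $K\pi$ cut in $A^{(0)}$.
In the $t$-channel, the unitarity relation of Ref.~\cite{DSK} with the lowest-order $\pi\pi\to K\bar K$ wave $g_1^1=1/(24\sqrt2\pi F^2)$ gives $\Im\G^{(0)}=-N\Im w_{\pi\pi}$.
Equation~\eqref{eq:amplitudes} satisfies all of these conditions.

\subsection{Related processes}

For $K^+\to\pi^+\pi^-\ell^+\nu$, let $s_\pi$ and $s_\ell$ be the squared dipion and dilepton masses and $t_K=(p_K-p_{\pi^+})^2$.
Equation~\eqref{eq:master} yields the vector form factor
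\begin{align}
\frac H{H_0}&=1+c_3\Sigma'+\zeta+c_1^r(s_\pi+t_K)+c_2^rs_\ell+W_H\,,\qquad
H_0=-\frac{\sqrt2M_K^3}{8\pi^2F_\pi^2F_K}\,,\notag\\
W_H&=2w_{\pi\pi}(s_\pi)+w_{KK}(s_\pi)+2w_{\pi K}(t_K)+w_{\eta K}(t_K)+3w_{\pi K}(s_\ell)+3w_{\eta K}(s_\ell)\,.
\label{eq:H}
\end{align}
The explicit logarithms in $\zeta+W_H$ add up to $-\frac{11}2\mu_\pi-5\mu_K-\frac32\mu_\eta$.
These and the six loop integrals agree with Eq.~(11) of Ref.~\cite{ABBC}.
This third check tests the finite parts of the tadpoles and of the external legs.

For $\gamma\pi\to\pi\pi$ with a real photon we find
\begin{align}
\F_{\gamma\pi\to\pi\pi}&=F_{3\pi}\big[1+\delta_{3\pi}+2\bar w_{\pi\pi}(s)+2\bar w_{\pi\pi}(t)+2\bar w_{\pi\pi}(u)\big]\,,\notag\\
\delta_{3\pi}&=M_\pi^2\big[3c_3+2c_1^r+6\dot w_{\pi\pi}(0)\big]\,,
\label{eq:3pi}
\end{align}
in agreement with Refs.~\cite{BBC1,HKS}. The number $\delta_{3\pi}$ is the quark-mass renormalization of $F_{3\pi}$ defined in Ref.~\cite{HKS}.

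An external $\eta$ changes only the momentum-independent terms of Eq.~\eqref{eq:master}.
The $\eta\to\pi^+\pi^-\gamma$ amplitude is thus proportional to $1+\text{const}+2c_1^rs_\pi+2w_{\pi\pi}(s_\pi)+4w_{KK}(s_\pi)$, cf.\ Refs.~\cite{BBC1,Stollenwerk}.
Its relative slope at $s_\pi=0$ is
\begin{equation}
\beta_\eta=2c_1^r+2\dot w_{\pi\pi}(0)+4\dot w_{KK}(0)\,.
\label{eq:eta}
\end{equation}

\subsection{Low-energy theorems}

From Eq.~\eqref{eq:amplitudes},
\begin{align}
\frac{A^{(s)}}N&=1+c_3\Sigma+2\zeta+c_1^r(s+u)+c_2^rq^2+W_s\,,\notag\\
W_s&=\tfrac12\big[w_{\pi K}(s)+w_{\pi K}(u)\big]+\tfrac52\big[w_{\eta K}(s)+w_{\eta K}(u)\big]
+3w_{KK}(t)-3w_{\pi\pi}(t)+6w_{\pi\pi}(q^2)\,.
\end{align}
The polynomial is that of the single ordering $(\bar K,\pi,K)$, in which both quark lines at the current are strange.
One of these lines is strange in $K_{\ell4}$ decays, and none in $\gamma\pi\to\pi\pi$. The two inner lines are light in all three cases.
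Terms linear in the quark masses therefore cancel in the second difference.
Explicitly, $\Sigma-2\Sigma'+3M_\pi^2=0$, and Eqs.~\eqref{eq:H} and~\eqref{eq:3pi} give
\begin{align}
\frac{A^{(s)}}N={}&\frac{2H}{H_0}-1-\delta_{3\pi}+W_s-2W_H+6M_\pi^2\dot w_{\pi\pi}(0)\notag\\
&+c_1^r\big[s+u-2(s_\pi+t_K)+2M_\pi^2\big]+c_2^r\big[q^2-2s_\ell\big]\,,
\label{eq:LET}
\end{align}
up to relative corrections of order $p^4$. Both quark-mass constants have disappeared.
If the kinematics of the two processes are chosen such that the square brackets vanish, no $\Order(p^6)$ constant is left at all.

Three more theorems concern the slopes.
In the rest of this subsection, $w_{ab}$ and $\dot w_{ab}$ without argument are taken at zero.
Applying the definitions~\eqref{eq:XY} to Eq.~\eqref{eq:amplitudes},
\begin{align}
X_+/N&=1+c_3\Sigma-\zeta+\tfrac12\Sigma\big(c_1^r+\dot w_{\pi K}+2\dot w_{\eta K}\big)+w_{\pi K}+2w_{\eta K}\,,\notag\\
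X_0/N&=\zeta+\tfrac16\Sigma\big(c_1^r+3\dot w_{\eta K}\big)+w_{\eta K}\,,\notag\\
Y_-/N&=\tfrac12\big(c_1^r+\dot w_{\pi K}+2\dot w_{\eta K}\big)\,,\notag\\
Y_+/N&=\tfrac12\big(c_1^r-\dot w_{\pi K}-2\dot w_{\eta K}\big)+3\dot w_{KK}\,,\notag\\
Y_0/N&=-\tfrac12\big(c_1^r+\dot w_{\eta K}\big)-\dot w_{\pi\pi}\,.
\label{eq:XYchiral}
\end{align}
The slopes depend on $c_1^r$ alone. With Eq.~\eqref{eq:eta},
\begin{align}
Y_-&=N\big[\tfrac14\beta_\eta-\tfrac12\dot w_{\pi\pi}-\dot w_{KK}+\tfrac12\dot w_{\pi K}+\dot w_{\eta K}\big]\,,\notag\\
Y_--Y_+&=N\big[\dot w_{\pi K}+2\dot w_{\eta K}-3\dot w_{KK}\big]\,,\notag\\
Y_++Y_0&=N\big[3\dot w_{KK}-\dot w_{\pi\pi}-\tfrac12\dot w_{\pi K}-\tfrac32\dot w_{\eta K}\big]\,.
\label{eq:slopes}
\end{align}
In each line the coefficients of the $\dot w_{ab}$ sum to zero, so the scale $\mu$ drops out.

\section{Matching}\label{sec:matching}

\subsection{Chiral constraints}

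We match by equating the constants~\eqref{eq:XY} in the two representations.
The chiral amplitudes also have $K\eta$ and $K\bar K$ cuts, which Eq.~\eqref{eq:KT} lacks.
Their values and slopes at zero are included in Eq.~\eqref{eq:XYchiral}.
The remainder is only $0.003\,N$ in $A^{(+)}$ at $t=0$, $s=u$.

Experiments determine the $\pi\pi$ $P$-wave $H_p=\frac34\int_{-1}^1\dd z\,(1-z^2)H$, with $z$ the cosine of the dipion helicity angle.
This projection replaces $t_K$ by $\frac12(\Sigma'+s_\ell-s_\pi)$ in the linear terms.
Let $W_p$ be the real part of the projection of $W_H$, and set
\begin{equation}
r_H=\frac{\Re H_p(s_\pi,s_\ell)}{H_0}\,,\qquad t_*=M_K^2+M_\pi^2-s_\pi-s_\ell\,.
\end{equation}
At this order $r_H$ equals $|H_p/H_0|$.
Eliminating $c_3$ and $\zeta$ from Eq.~\eqref{eq:XYchiral} with Eqs.~\eqref{eq:H} and~\eqref{eq:3pi}, we obtain
\begin{align}
\frac{X_s}N={}&2r_H-1-\delta_{3\pi}+t_*c_1^r-2s_\ell c_2^r-2W_p+6M_\pi^2\dot w_{\pi\pi}(0)\notag\\
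&+w_{\pi K}(0)+5w_{\eta K}(0)+\tfrac12\Sigma\big[\dot w_{\pi K}(0)+5\dot w_{\eta K}(0)\big]\,,
\label{eq:Xs}\\
\frac{X_+}N={}&2-r_H+\Big(1+\frac{M_K^2}{M_\pi^2}\Big)\big[\delta_{3\pi}-6M_\pi^2\dot w_{\pi\pi}(0)\big]-\tfrac12t_*c_1^r+s_\ell c_2^r+W_p\notag\\
&+w_{\pi K}(0)+2w_{\eta K}(0)+\tfrac12\Sigma\big[\dot w_{\pi K}(0)+2\dot w_{\eta K}(0)\big]\,.
\label{eq:Xp}
\end{align}
The constant $c_1^r$ is fixed by Eq.~\eqref{eq:eta}, and $c_2^r$ drops out for $s_\ell\to0$.
All five on-shell constants of $\gamma K\to K\pi$ are then functions of the observables $r_H$, $\beta_\eta$, and $\delta_{3\pi}$.

On the dispersive side, the integral in Eq.~\eqref{eq:KT} starts at order $s^2$. The matching conditions are therefore linear equations that do not involve the Khuri--Treiman solution:
\begin{align}
X_+&=\big[2+\Sigma\,\dot\Omega(0)\big]a^{(1/2)}+\Sigma\,b^{(1/2)}+\G^{(+)}(0)\,,\notag\\
X_0&=\big[2+\Sigma\,\dot\Omega(0)\big]a^{(0)}+\Sigma\,b^{(0)}+\G^{(0)}(0)\,.
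\label{eq:match}
\end{align}
Equations~\eqref{eq:Xs}--\eqref{eq:match} replace the conditions at $s=t=u=0$ used in Ref.~\cite{DSK}.

\subsection{\boldmath Radiative couplings of the $K^*(892)$}

In this subsection and the next section, all numbers without units are in powers of GeV.
The radiative couplings are proportional to the first-sheet $P$-waves at the $K^*$ pole, for which Ref.~\cite{DSK} finds
\begin{align}
f^{(1/2)}(s_{K^*})&=(0.89-7.41i)\,a^{(1/2)}+(0.47-6.16i)\,b^{(1/2)}+1.336-0.580i\,,\notag\\
f^{(0)}(s_{K^*})&=(1.53-7.94i)\,a^{(0)}+(0.39-5.71i)\,b^{(0)}-0.869-0.383i\,.
\end{align}
The measured widths are reproduced there by $(a^{(1/2)},b^{(1/2)})=(1.0,\,2.7)$ and $(a^{(0)},b^{(0)})=(0.9,\,-0.4)$.
In the minimal scheme they require
\begin{equation}
a^{(1/2)}=3.18(42)\,,\qquad a^{(0)}=0.74(12)\,.
\label{eq:minimal}
\end{equation}
Keeping $|f^{(i)}(s_{K^*})|$ fixed to first order around the twice-subtracted solution gives
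\begin{equation}
a^{(1/2)}+0.826\,b^{(1/2)}=3.23(41)\,,\qquad a^{(0)}+0.713\,b^{(0)}=0.62(13)\,,
\label{eq:Kstar}
\end{equation}
with errors carried over from Eq.~\eqref{eq:minimal}.

We also take $\G^{(+)}(0)=7.8(8)$ and $\G^{(0)}(0)=-1.7(2)$ from Ref.~\cite{DSK}.
For the slope of the Omn\`es function we use the narrow-width estimate $\dot\Omega(0)\simeq1/M_{K^*}^2=1.26(10)$.
Eliminating $b^{(i)}$ from Eq.~\eqref{eq:match} leaves
\begin{equation}
X_+=2.03\,a^{(1/2)}+9.80(84)\,,\qquad X_0=1.93\,a^{(0)}-1.26(22)\,.
\label{eq:Xa}
\end{equation}

\section{Results}\label{sec:results}

All numbers below follow by inserting published values into the closed formulas above. We have not solved the Khuri--Treiman equations anew.
We use $M_\pi=139.57\MeV$, $M_K=496\MeV$, $M_\eta=547.86\MeV$, $F_\pi=92.28\MeV$, and $F_K/F_\pi=1.193$, and set $F=F_\pi$ in the loops.
Then $N=6.858$ and, with the charged-kaon mass in its definition, $H_0=-2.299$.
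The loop constants are listed in Table~\ref{tab:loops}. The remaining input is as follows.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
$ab$ & $\pi\pi$ & $KK$ & $\pi K$ & $\eta K$\\
\midrule
$w_{ab}(0)$ & $0$ & $0$ & $-0.0147$ & $-0.0002$\\
$\dot w_{ab}(0)$ $[\text{GeV}^{-2}]$ & $0.1497$ & $-0.0075$ & $0.0363$ & $-0.0139$\\
\bottomrule
\end{tabular}
\caption{Value and slope at zero of the loop functions~\eqref{eq:w}, for $\mu=770\MeV$.}
\label{tab:loops}
\end{table}

\begin{enumerate}
\item KLOE describes $\eta\to\pi^+\pi^-\gamma$ by the pion vector form factor times $1+\alpha s_\pi$, with $\alpha=1.32(13)$~\cite{KLOE}.
With $\langle r_\pi^2\rangle=0.429\,\text{fm}^2$~\cite{CHS}, this gives $\beta_\eta=\alpha+\langle r_\pi^2\rangle/6=3.16(13)$ and $c_1^r=1.45(7)$.

\item NA48/2 finds $h_p/f_s=-0.398(15)(8)$~\cite{NA48a} and $f_s=5.705(35)$~\cite{NA48b}.
Hence $H_p=-2.27(10)$ and $r_H=0.988(43)$.
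The experiment fits a constant, which we assign to the representative point $s_\pi=0.11(1)$, $s_\ell=0.01$.
There, $t_*=0.1455$ and
\begin{equation*}
W_p=0.0474-0.0005-0.0217-0.0013-0.0439=-0.020\,,
\end{equation*}
where the terms follow Eq.~\eqref{eq:H} and the last two are combined.

\item For the small term $s_\ell c_2^r$ we use the vector-meson estimate $c_2^r=3/(2M_\rho^2)$~\cite{ABBC} with a $100\%$ error, so $s_\ell c_2^r=0.025(25)$.

\item Vector-meson saturation gives $\delta_{3\pi}=6.6(1.0)\%$~\cite{BBC1,HKS,DSK}.
This model sets $c_3=c_4^r(M_\rho)=0$ and thus predicts $c_3\Sigma'+\zeta=-0.05$.
The first three items imply $c_3\Sigma'+\zeta=-0.31(5)$ instead.
If the whole difference were due to $c_3$, it would shift $\delta_{3\pi}$ by five percentage points.
We therefore enlarge the error and use $\delta_{3\pi}=6.6(5.0)\%$.
\end{enumerate}

The truncation error can only be estimated.
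The individual $\Order(p^6)$ terms in $H/H_0$ reach $0.3$.
We accordingly assign independent errors of $0.1\approx0.3^2$ to the chiral expressions for $r_H$, $X_s/N$, and $X_+/N$, each of which equals one at leading order.

Equation~\eqref{eq:Xs} becomes
\begin{equation}
X_s/N=2r_H-1-\delta_{3\pi}+0.073\,\beta_\eta-2s_\ell c_2^r+0.014\,,
\end{equation}
and we obtain
\begin{equation}
X_s=7.6(0.8)_\text{input}(1.5)_\text{trunc}\GeV^{-3}\,.
\label{eq:result}
\end{equation}
The input error combines $0.59$ from $H_p$, $0.34$ each from $\delta_{3\pi}$ and $c_2^r$, $0.16$ from $s_\pi$, and $0.06$ from $\beta_\eta$.

For comparison, the leading-order matching of Ref.~\cite{DSK} gives $a^{(1/2)}=1.0(1.3)$ and $a^{(0)}=0.9(1.2)$.
With uncorrelated errors, Eq.~\eqref{eq:Xa} translates this into $X_s=13(7)$.
In terms of the subtraction constants,
\begin{equation}
a^{(1/2)}+2.85\,a^{(0)}=
\begin{cases}
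3.6(3.7)\GeV^{-3} & \text{at leading order~\cite{DSK}}\,,\\
0.8(1.0)\GeV^{-3} & \text{from Eq.~\eqref{eq:result}}\,.
\end{cases}
\end{equation}
The two values are compatible, and the error is reduced by a factor of almost four.

This is accurate enough to test the minimal subtraction scheme.
Its solution is a special twice-subtracted one with the same $K^*$ couplings, so Eq.~\eqref{eq:Xa} applies. Inserting Eq.~\eqref{eq:minimal} gives
\begin{equation}
X_s\big|_\text{minimal}=16.8(2.3)\GeV^{-3}\,.
\end{equation}
Here the errors in Eq.~\eqref{eq:minimal} are propagated through Eq.~\eqref{eq:match} and added linearly. Those of $\G^{(+)}(0)$, $\G^{(0)}(0)$, and $\dot\Omega(0)$ are added in quadrature.
The difference from Eq.~\eqref{eq:result} is $9.2(2.9)$, including the truncation error.
Agreement would require $H_p\approx-3.8$.

The excess found in Ref.~\cite{DSK} therefore cannot be attributed to $\Order(p^6)$ quark-mass corrections without conflict with the NA48/2 data.
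A plausible explanation is the missing second subtraction.
In vector-meson models the pole terms alone overshoot the anomaly by a factor $3/2$ even in the chiral limit, and a contact term is needed to restore it~\cite{Rudaz,Cohen}.

This conclusion does depend on NA48/2.
The older E865 result is $H_p=-2.95(19)(20)$~\cite{E865}, and the weighted average of the two would raise $X_s$ by $0.5$.
E865 alone would give $X_s=11.6(2.3)$, which is $1.6$ standard deviations below the minimal scheme.

The individual normalizations depend strongly on $\delta_{3\pi}$. With $d=(\delta_{3\pi}-6.6\%)/1\%$, we find
\begin{align}
X_+&=10.7(0.4)(1.0)+0.93\,d\,, & X_0&=-1.0(0.4)(0.8)-0.33\,d\,,\notag\\
a^{(1/2)}&=0.4(7)+0.46\,d\,, & a^{(0)}&=0.1(5)-0.17\,d\,,\notag\\
b^{(1/2)}&=3.4(1.0)-0.56\,d\,, & b^{(0)}&=0.7(7)+0.24\,d\,,
\end{align}
where the errors of $a^{(i)}$ and $b^{(i)}$ are anticorrelated through Eq.~\eqref{eq:Kstar}.
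As long as $\delta_{3\pi}$ is known only from a model, these are conditional predictions.
The relation is more useful in the other direction.
A measurement of $X_+$ to $5\%$ would determine $\delta_{3\pi}$ to about $1.2$ percentage points, including our truncation estimate.
Pion data at physical quark masses cannot separate $\delta_{3\pi}$ from $F_{3\pi}$~\cite{HKS}, so this would remove a model assumption from the test of the $\gamma\pi\to\pi\pi$ anomaly.
The two channels accessible with a $K^-$ beam involve $X_+-X_0$ and $X_0$, and are thus sensitive to both normalizations.

Finally, Eq.~\eqref{eq:slopes} gives $Y_-=5.0$, $Y_+=4.8$, and $Y_0=-5.9$, each with an input error of $0.2$.
The slopes first appear at this order, so they are subject to the full $SU(3)$ breaking.
Indeed, the $K^*$ couplings give $Y_-=3.9(5)$.
The $\omega,\phi$ exchange of Ref.~\cite{DSK} gives $Y_++Y_-=\dot\G^{(+)}(0)=13.0(1.5)$, compared with our $9.8$.
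These deviations of about $25\%$ are similar to the difference between $N$ and $F_{3\pi}$.
For this reason we have fixed $b^{(i)}$ from the $K^*$ couplings and not from Eq.~\eqref{eq:slopes}.

\section{Summary}\label{sec:summary}

We have calculated $\gamma^{(*)}K\to K\pi$ at $\Order(p^6)$ in all charge channels.
The result has the known divergences of the anomalous sector, satisfies perturbative unitarity, and follows from a general formula that reproduces the published one-loop $K_{\ell4}$ form factor.
For real photons it contains three combinations of low-energy constants, which we have expressed through $K_{\ell4}$ decays, $\eta\to\pi^+\pi^-\gamma$, and $\gamma\pi\to\pi\pi$.

The normalization of $2\F^{00}-\F^{-0}$ is thereby predicted from existing data, about four times more precisely than with leading-order matching.
Together with the radiative $K^*$ widths, it indicates that future Primakoff data should be analyzed with two subtractions.
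The second normalization is not predicted model-independently. It is equivalent to the quark-mass correction to $F_{3\pi}$, which a kaon experiment can therefore measure.

The largest uncertainty is our estimate of the $\Order(p^8)$ terms.
On the experimental side, a new measurement of $H_p$ with its dependence on $s_\pi$ and $s_\ell$ would settle the difference between NA48/2 and E865, and would determine $c_1^r$ and $c_2^r$ in the same process.

\appendix

\section{Variation of the anomalous action}\label{app:var}

Consider the connections $\A_z=\Gamma+z\Delta$ for $z\in[-1,1]$. Their curvatures are $R_z=R_++zR_-+(z^2-1)\Delta^2$.
Up to a term independent of $U$, the WZW action is the integral of the transgression form~\cite{Manes},
\begin{equation}
S=k\int_{M_5}\mathcal Q_5\,,\qquad \mathcal Q_5=3\int_{-1}^1\dd z\,\tr{\Delta R_z^2}\,.
\end{equation}
Without sources, $\mathcal Q_5=\frac1{10}\langle(U^\dagger\dd U)^5\rangle$, so $k=-i/(8\pi^2)$ is the normalization of Ref.~\cite{BGT}.
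The Bianchi identity gives
\begin{equation}
\delta\mathcal Q_5=3\tr{\delta\A_zR_z^2}\Big|_{z=-1}^{z=1}-3\,\dd\int_{-1}^1\dd z\,\tr{\Delta\{\delta\A_z,R_z\}}\,,
\qquad \delta\A_z=[\Delta,\xi]+z\nabla\xi\,.
\end{equation}
The first term is $6\,\dd\langle\xi(R_+^2+R_-^2)\rangle$. The integral over $z$ equals
\begin{equation}
\tr{\Delta\big\{[\Delta,\xi],\,2R_+-\tfrac43\Delta^2\big\}}+\tfrac23\tr{\Delta\{\nabla\xi,R_-\}}\,.
\end{equation}
The first trace is $\langle\xi(2\{R_+,\Delta^2\}+4\Delta R_+\Delta-\frac{16}3\Delta^4)\rangle$.
In the second we integrate by parts, using $\nabla\Delta=R_-$ and $\nabla R_-=[R_+,\Delta]$, and get
$\frac23\langle\xi(2R_-^2+\{R_+,\Delta^2\}-2\Delta R_+\Delta)\rangle$.
Adding the pieces gives Eq.~\eqref{eq:first}.

\section{Counterterms}\label{app:ct}

In the basis of Ref.~\cite{BGT}, the operators $O^W_{7,\ldots,11}$ and $O^W_{19,\ldots,23}$ contain two field strengths.
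For a vector source, $O^W_{1,12,16,17,18}$ contain at least five mesons.
At third order in $\varphi$, $O_3^W$ and $O_6^W$ contain the factor $\langle\chi\varphi\rangle$, which vanishes unless an $\eta$ is present.

In the remaining six we insert
\begin{gather}
u_\mu=2i\partial_\mu\varphi\,,\qquad h_{\mu\nu}=4i\partial_\mu\partial_\nu\varphi\,,\qquad
\chi_+=2\chi\,,\qquad\chi_-=-2\{\chi,\varphi\}\,,\notag\\
f_{+\mu\nu}=2iV_{\mu\nu}\,,\qquad f_{-\mu\nu}=2i[\varphi,V_{\mu\nu}]\,,\qquad V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu\,.
\end{gather}
A pion or kaon with flavors $i,j$ has $M^2=(\chi_i+\chi_j)/2$.
Since $q=-p_1-p_2-p_3$, every contraction with $\epsilon^{\mu\nu\alpha\beta}$ either vanishes or reduces to the tree-level structure.
Relative to Eq.~\eqref{eq:tree}, the trace $\langle Q\Phi_1\Phi_2\Phi_3\rangle$ is multiplied by $32\pi^2\sum_iC_i^Wo_i$, with

\begin{center}
\renewcommand{\arraystretch}{1.25}
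\begin{tabular}{rll}
\toprule
$i$ & $O_i^W/\epsilon^{\mu\nu\alpha\beta}$ & $o_i$\\
\midrule
2 & $\langle\chi_+[f_{-\mu\nu},u_\alpha u_\beta]\rangle$ & $2(M_1^2+M_3^2-2M_2^2)$\\
4 & $\langle\chi_-\{f_{+\mu\nu},u_\alpha u_\beta\}\rangle$ & $2(M_1^2+M_3^2)$\\
5 & $\langle\chi_-u_\mu f_{+\nu\alpha}u_\beta\rangle$ & $2M_2^2$\\
13 & $i\langle h_{\gamma\mu}\{f_{+\ \nu}^{\ \gamma},u_\alpha u_\beta\}\rangle$ & $q\cdot(p_1+p_3)$\\
14 & $i\langle h_{\gamma\mu}(f_{+\nu\alpha}u^\gamma u_\beta-u_\beta u^\gamma f_{+\nu\alpha})\rangle$ & $4\,p_1\cdot p_3$\\
15 & $i\langle h_{\gamma\mu}(u^\gamma f_{+\nu\alpha}u_\beta-u_\beta f_{+\nu\alpha}u^\gamma)\rangle$ & $2\,p_2\cdot(p_1+p_3)$\\
\bottomrule
\end{tabular}
\end{center}

\noindent On shell,
\begin{align}
o_{13}&=\tfrac12\big(s_{12}+s_{23}-2q^2-M_1^2-M_3^2\big)\,,\qquad
o_{14}=2\big(q^2+M_2^2-s_{12}-s_{23}\big)\,,\notag\\
o_{15}&=s_{12}+s_{23}-M_1^2-M_3^2-2M_2^2\,.
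\end{align}
Collecting terms gives Eqs.~\eqref{eq:ct} and~\eqref{eq:ci}.

\section{Flavor traces}\label{app:flavor}

Let $E_{ij}$ be the matrix units, $\lambda_3=\text{diag}(1,-1,0)$, and $\Lambda=\text{diag}(1,1,-2)$. The quark charge matrix is $\frac12\lambda_3+\frac16\Lambda$.
Completeness gives $\sum_{ab}\omega_{ab}(E_{ij})=\sum_lE_{il}\wedge E_{lj}$.
In particular, with $y=\text{diag}(y_1,y_2,y_3)$,
\begin{align}
\omega_{\pi K}(E_{13})&=E_{12}\wedge E_{23}+\tfrac12\lambda_3\wedge E_{13}\,, &
\omega_{\eta K}(E_{13})&=\tfrac12\Lambda\wedge E_{13}\,,\notag\\
\omega_{KK}(y)&=\sum_{i=1,2}(y_i-y_3)\,E_{i3}\wedge E_{3i}\,, &
\omega_{\pi\pi}(y)&=(y_1-y_2)\,E_{12}\wedge E_{21}\,.
\end{align}
For diagonal $Q$ and $h$, summing the orderings gives
\begin{align}
C(Q;h,E_{ij},E_{ji})&=h_i(2Q_i+Q_j)-h_j(Q_i+2Q_j)\,,\qquad C(Q;E_{12},E_{23},E_{31})=\langle Q\rangle=0\,,\notag\\
D(E_{ij},E_{ji},h,E_{lr},E_{rl})&=C(E_{ii}-E_{jj};h,E_{lr},E_{rl})+h_iy_j-h_jy_i\,,\qquad y=E_{ll}-E_{rr}\,.
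\end{align}
The values of $D$ that we need are
\begin{gather}
D(E_{12},E_{21},\lambda_3,E_{13},E_{31})=D(E_{12},E_{21},\lambda_3,E_{23},E_{32})=D(E_{12},E_{21},\Lambda,E_{13},E_{31})=3\,,\notag\\
D(E_{23},E_{32},\lambda_3,E_{13},E_{31})=0\,.
\end{gather}

\paragraph{\boldmath $\gamma K\to K\pi$.}
For $\F^{-0}=A^{(+)}-A^{(0)}$ take $(\sqrt2\,\Phi_1,\Phi_2,\Phi_3)=(\lambda_3,E_{13},E_{31})$, with $s_{12}=s$, $s_{13}=u$, and $s_{23}=t$.
The orderings $123$, $231$, and $312$ have weights $Q_1$, $Q_1$, and $Q_3$, and the others vanish.
The commutators are $[\lambda_3,E_{13}]=E_{13}$ and $[E_{13},E_{31}]=\text{diag}(1,0,-1)$. The $u$-channel follows by charge conjugation. Then
\begin{align}
\sqrt2\,\mathcal W={}&\Big[\tfrac12(2Q_1+Q_3)\,w_{\pi K}(s)+\tfrac12(4Q_1+5Q_3)\,w_{\eta K}(s)+(s\to u)\Big]\notag\\
&+3(Q_1+Q_2)\,w_{\pi\pi}(t)+(4Q_1-2Q_2+Q_3)\,w_{KK}(t)+6(Q_1-Q_2)\,w_{\pi\pi}(q^2)\,.
\end{align}
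The choices $Q=\lambda_3/2$ and $Q=\Lambda/6$ give $A^{(+)}$ and $-A^{(0)}$ of Eq.~\eqref{eq:amplitudes}.

To obtain $A^{(-)}$, take a general isovector $Q$, a general pion $\Phi_1$, and kaon doublets $K,\bar K$.
The orderings $123$ and $231$ give $\bar KQ\Phi_1K$ and $\bar K\Phi_1QK$.
The $s$-channel loop depends on $\Phi_1$ and $K$ only through the doublet $\Phi_1K$.
It therefore multiplies the first structure alone, which has pure $s$-channel isospin $1/2$.
Charge conjugation exchanges the two structures together with $s\leftrightarrow u$, so the loops in $t$ and $q^2$ multiply both equally.
The coefficients of the two structures are thus proportional to $B(s,t)$ and $B(u,t)$, which gives $A^{(-)}$.

\paragraph{\boldmath $\gamma\pi\to\pi\pi$ and $\eta\to\pi^+\pi^-\gamma$.}
For $(\lambda_3,E_{12},E_{21})$ and physical charges, the tree-level trace is $1$.
Each channel has $\pi\pi$ coefficient $2$ and $KK$ coefficient $2\langle Q\rangle=0$.
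The polynomial is the average of $P_{123}$ over the orderings, which is $M_\pi^2(2c_1^r+3c_3)$ at $q^2=0$.

For $(\Lambda,E_{12},E_{21})$ the tree-level trace is $Q_1-Q_2=1$, and the $\pi\pi$ and $KK$ coefficients are $2$ and $4$.
There is no $\eta\pi$ loop, since $[\Lambda,E_{12}]=0$.
The polynomial is $P_{123}+P_{231}-P_{213}$, whose momentum dependence at $q^2=0$ is $2c_1^rs_{23}$.

\paragraph{\boldmath $K_{\ell4}$.}
For $Q=E_{31}$ and $(E_{12},E_{21},E_{13})$, only the ordering $123$ contributes, with $s_{12}=s_\pi$ and $s_{23}=t_K$.
In the $s_\pi$ channel the $\pi\pi$ coefficient is $2$ and the $KK$ coefficient is $-C(E_{31};E_{23},E_{32},E_{13})=1$.
In the $t_K$ channel we use
\begin{equation}
\omega_{\pi K}(E_{23})=E_{21}\wedge E_{13}-\tfrac12\lambda_3\wedge E_{23}\,,\qquad
\omega_{\eta K}(E_{23})=\tfrac12\Lambda\wedge E_{23}\,,
\end{equation}
together with $C(E_{31};E_{12},h,E_{23})=2h_2$ for traceless $h$. The $\pi K$ and $\eta K$ coefficients are $2$ and $1$.
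The third channel is absent, since $[E_{12},E_{13}]=0$.
Finally, the values of $D$ above give the coefficient $3$ for both loops in $s_\ell$. This is Eq.~\eqref{eq:H}.

\end{document}
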